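\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof.}]\ignorespaces}{\hfill$\square$\endtrivlist}

\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\bu}{\bar{u}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\Vt}{V_{\rm tan}}
\newcommand{\di}{{\rm div}\,}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
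\newcommand{\ra}{\rangle}

\begin{document}
\title{A short proof of well-posedness for a viscous fluid coupled to a full von Karman shell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chueshov and Ryzhkova on the well-posedness, in the finite energy class, of a 3D Stokes flow coupled to a full von Karman shallow shell with rotational inertia. The proof rests on one linear estimate: owing to the viscosity of the fluid, the in-plane displacement of every weak solution belongs to $L_2(0,T;H^{5/4})$. This makes the nonlinearity subcritical, and uniqueness follows from the ordinary energy estimate for the difference of two solutions. One argument covers shells with and without in-plane inertia. It also shows that solutions are locally Lipschitz functions of the initial data in the energy norm.
\end{abstract}

\section{Introduction}
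We deal with a viscous incompressible fluid in a container $\cO$ whose wall is rigid except for a flat piece $\Om$, which is closed by a thin elastic shell. The fluid obeys the Stokes equations. The shell moves in all three directions and obeys the full von Karman equations.

This model was introduced by Chueshov and Ryzhkova \cite{CR}. Their main result, \cite[Theorem~3.3]{CR}, says that it is well posed in the finite energy class. Their proof, the only one known to us, adapts the theory of the shell without a fluid, in which existence is due to Vorovich \cite{Vor}, uniqueness to Sedenko \cite{Sed}, and the energy equality and continuous dependence to Koch and Lasiecka \cite{KL}.

It is also known that a viscous fluid smooths an adjacent structure. A scalar heat--wave analogue of the in-plane problem generates an analytic semigroup (see \cite[Section~3.15]{LT} and the discussion in \cite{Chu}). For the full von Karman plate without rotational inertia, Ryzhkova found extra spatial regularity, square integrable in time, of {\em strong} solutions (see \cite{Ryz18} and the account in \cite[Section~2]{Ryz23}). Muha and Schwarzacher \cite{MS} proved such a gain for all {\em weak} solutions in the case of a Koiter shell moving in the normal direction, by testing with solenoidal extensions of fractional difference quotients. They name tangential displacements and uniqueness among possible applications, and their estimate was used for weak--strong uniqueness in \cite{SS}.

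\smallskip
We now write down the system. The bounded domain $\cO\subset\R^3$ has smooth boundary $\Om\cup S$ with outer normal $n$. Here $\Om$ is a smooth domain in the plane $\{x_3=0\}$, on which $n=(0;0;1)$, and $S$ is the rigid wall. The unknowns are the velocity $v$, the pressure $p$, and the displacement $u=(\bu;w)$ of the shell, with in-plane part $\bu=(u^1;u^2)$. The fluid equations are
\begin{equation}\label{fluid}
\begin{gathered}
v_t-\nu\Delta v+\nabla p=G_f,\quad \di v=0\quad\mbox{in }\cO,\\
v=0\ \mbox{ on }S,\qquad v=u_t\ \mbox{ on }\Om .
\end{gathered}
\end{equation}
The stress tensor of the shell is $\sN(u)=\sC(\epsilon_0(\bu)+\sigma(w))$, where
\[
\sC\epsilon=2\epsilon+\tfrac{2\mu}{1-\mu}({\rm trace}\,\epsilon)I,\quad
\epsilon_0(\bu)=\tfrac12(\nabla\bu+\nabla^T\bu),\quad
\sigma(w)=wK+\tfrac12\nabla w\otimes\nabla w,
\]
$0<\mu<1/2$, and $K={\rm diag}(k_1,k_2)$ is the smooth matrix of initial curvatures. Put $A\bu=-\di\sC\epsilon_0(\bu)$ and $F(u)=(\bar F(w);F^3(u))$, where
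\[
\bar F(w)=-\di\sC\sigma(w),\qquad
F^3(u)={\rm trace}\{K\sN(u)\}-\di\{\sN(u)\nabla w\}.
\]
Under a load $G_{sh}=(G_1;G_2;G_3)$ the shell equations in $\Om$ read
\begin{equation}\label{shell}
\begin{aligned}
(1-\alpha\Delta)(w_{tt}+\gamma w_t)+\Delta^2w+F^3(u)&=G_3-2\nu v^3_{x_3}+p,\\
\vr\bu_{tt}+A\bu+\bar F(w)&=\big(G_i-\nu(v^i_{x_3}+v^3_{x_i})\big)_{i=1,2}.
\end{aligned}
\end{equation}
Throughout, $\nu,\alpha>0$ and $\vr,\gamma\ge0$. The boundary and initial conditions are
\begin{equation}\label{data}
\begin{gathered}
u=0,\quad\nabla w=0\quad\mbox{on }\pd\Om,\\
v(0)=v_0,\quad u(0)=u_0,\quad w_t(0)=w_1,\quad \vr\bu_t(0)=\vr\bu_1 .
\end{gathered}
\end{equation}

\begin{remark}{\rm
The difficulty of the problem lies in one product. An energy estimate needs $F^3(u)\in H^{-1}(\Om)$, and so asks for $\sN(u)\nabla w\in L_2(\Om)$. Finite energy gives only $\sN(u)\in L_2(\Om)$ and $\nabla w\in H^1(\Om)\not\subset L_\infty(\Om)$. Any improvement in the integrability of $\nabla\bu$ would close this gap.
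}\end{remark}

Our aim is to prove \cite[Theorem~3.3]{CR} in full (Theorem~\ref{th:WP} below) by showing that the fluid supplies this improvement. We test the system with the Stokes extension of $(A^{1/4}\bu;0)$. This is the multiplier of the Lyapunov functions in \cite{Chu,CR}, with a fractional derivative inserted in the spirit of \cite{MS}. Our observation is that a purely {\em tangential} multiplier does not see the bad term $F^3$, and yet yields the regularity needed to control it. The estimate is linear, so it applies to differences of solutions too.

As a result we need neither Sedenko's logarithmic argument nor the nonlinear energy identity of \cite{KL}. The limit $\vr\to0$, the bounds on second time derivatives, the Aubin--Dubinsky theorem and the separate proof of strong continuous dependence also drop out. We use no lemma of \cite{CR}, only the textbook facts stated in Section~\ref{sec:pre}. The second result of \cite{CR}, on the global attractor, is not discussed here.

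Section~\ref{sec:pre} introduces the spaces and the Stokes extension. Section~\ref{sec:WP} contains the theorem and its proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Spaces and notations}
We write $\|\cdot\|_{s,D}$ for the norm of $H^s(D)$, $\|\cdot\|_D$ and $(\cdot,\cdot)_D$ for the norm and product of $L_2(D)$, and $\la\cdot,\cdot\ra$ for dualities. The space $H^{1/2}_*(\Om)=H^{1/2}_{00}(\Om)$ consists of the functions whose extension by zero is in $H^{1/2}(\R^2)$. Its dual is $H^{-1/2}(\Om)$. The Steklov average of a function of time is
\[
g^h(t)=\frac1h\int_t^{t+h}g(\tau)\,d\tau .
\]

We regard $A$ as the positive self-adjoint operator in $[L_2(\Om)]^2$ given by the form
\[
a(y,z)=(\sC\epsilon_0(y),\epsilon_0(z))_\Om=(\nabla y,\nabla z)_\Om+\tfrac{1+\mu}{1-\mu}(\di y,\di z)_\Om
\]
on $[H^1_0(\Om)]^2$. Let $\{e_j\}$ be an orthonormal eigenbasis, $Ae_j=\lambda_je_j$, and let $H_A^s$, $s\in\R$, be the scale of spaces with norms $|z|_s^2=\sum\lambda_j^s\la z,e_j\ra^2$. Then $H^1_A=[H^1_0(\Om)]^2$, and $H^2_A\subset[H^2(\Om)]^2$ by elliptic regularity. Interpolation \cite[Chapter~1]{LM} and the Sobolev embeddings $H^{1/2}\subset L_4$, $H^{1/4}\subset L_{8/3}$ give
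\begin{equation}\label{emb}
\begin{gathered}
H_A^{1/2}=[H^{1/2}_*(\Om)]^2\subset[L_4(\Om)]^2,\\
H_A^{5/4}\subset[H^{5/4}(\Om)]^2,\qquad \|\nabla z\|_{L_{8/3}}\le C|z|_{5/4}.
\end{gathered}
\end{equation}

Vector fields on $\Om$ are written $b=(\bar b;d)$. Let $H_\alpha$ be the space of $d\in H^1_0(\Om)$ with zero mean, normed by $\|d\|_{H_\alpha}^2=\|d\|_\Om^2+\alpha\|\nabla d\|_\Om^2$. We set
\[
W=H_A^1\times H^2_0(\Om),\qquad Z=H_A^{1/2}\times H^1_0(\Om),\qquad Y=[L_2(\Om)]^2\times H_\alpha,
\]
with $(u,b)_W=a(\bu,\bar b)+(\Delta w,\Delta d)_\Om$.

For the fluid we use the space
\[
V=\{\psi\in[H^1(\cO)]^3:\ \di\psi=0,\ \psi|_S=0\},\qquad \|\psi\|_V=\|\nabla\psi\|_\cO,
\]
and the form $E(v,\psi)=\frac12\sum_{i,j}(v^i_{x_j}+v^j_{x_i},\psi^i_{x_j}+\psi^j_{x_i})_\cO$. If $\psi\in V$ and $\psi|_\Om=(\bar b;d)$, then Korn's inequality, the trace theorem and the divergence theorem give
\begin{equation}\label{trace}
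\|\psi\|_{1,\cO}^2\le CE(\psi,\psi),\qquad |\bar b|_{1/2}\le C\|\psi\|_V,\qquad (d,1)_\Om=0 .
\end{equation}
We need three separable Hilbert spaces contained in $V$:
\[
\tV=\{\psi:\psi|_\Om\in W\},\quad \cV=\{\psi:\psi|_\Om\in Z\},\quad \Vt=\{\psi:\psi^3|_\Om=0\}.
\]
Their squared norms are $\|\psi\|_V^2+\|\psi|_\Om\|_W^2$, $\|\psi\|_V^2+\|\psi^3|_\Om\|^2_{H_\alpha}$ and $\|\psi\|_V^2$, respectively. When a field $\psi$ on $\cO$ is an argument of a form on $\Om$, its trace is meant.

Finally, let $\cK$ be the Hilbert space of pairs $(v;b)\in[L_2(\cO)]^3\times Y$ such that $\di v=0$ and the normal trace of $v$ on $\pd\cO$ is the function equal to $d$ on $\Om$ and to $0$ on $S$. Its norm comes from the kinetic energy:
\[
\|(v;b)\|_\cK^2=\|v\|_\cO^2+\vr\|\bar b\|_\Om^2+\|d\|_{H_\alpha}^2 .
\]
If $\vr=0$, the component $\bar b$ is omitted. This convention is the only distinction we make between the cases $\vr>0$ and $\vr=0$. The map $J\psi=(\psi;\psi|_\Om)$ is bounded and injective from $\cV$ into $\cK$.

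\subsection{Stokes problem}
We use three classical facts \cite[Chapter~I, \S\S1--2]{Tem}.
\begin{itemize}
\item[(a)] For $b\in[H^{1/2}_*(\Om)]^3$ with $(d,1)_\Om=0$ there is a unique $N_0b\in V$ with trace $b$ on $\Om$ such that $(\nabla N_0b,\nabla z)_\cO=0$ for all solenoidal $z\in[H^1_0(\cO)]^3$. The linear operator $N_0$ is bounded in these norms.
\item[(b)] For $g\in[L_2(\cO)]^3$ the problem $-\Delta z+\nabla\pi=g$, $\di z=0$, $z|_{\pd\cO}=0$ has a solution with $\|z\|_{2,\cO}+\|\pi\|_{1,\cO}\le C\|g\|_\cO$.
\item[(c)] A solenoidal $L_2$ field with zero normal trace is an $L_2$ limit of solenoidal $C_0^\infty(\cO)$ fields.
\end{itemize}

\begin{proposition}\label{pr:stokes}
We have $\|N_0b\|_\cO\le C\|b\|_\Om$, and $J\tV$ is dense in $\cK$.
\end{proposition}
\begin{proof}
Apply (b) with $g=N_0b$. By Green's formula and (a),
\[
\|N_0b\|_\cO^2=(\pi n-\pd_nz,b)_\Om\le C\|N_0b\|_\cO\|b\|_\Om .
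\]
Now let $(v;b)\in\cK$, and choose $b_k\in W\cap Y$ converging to $b$ in $Y$. By the bound just proved, $JN_0b_k$ converges in $\cK$ to some $(v';b)$. By (c), $v-v'$ is the $L_2$ limit of solenoidal fields $\varphi_k\in[C_0^\infty(\cO)]^3$. Hence $J(N_0b_k+\varphi_k)\to(v;b)$.
\end{proof}

\section{Well-Posedness Theorem}\label{sec:WP}
The phase space is $\cH=\cK\times W$. The initial state is $U_0=(P_0;u_0)$ with $P_0=(v_0;\bu_1;w_1)$. We say that a pair $(v;u)$ has {\em finite energy} on $[0,T]$ if
\[
v\in L_2(0,T;\cV),\qquad u_t=v|_\Om,\qquad U:=(Jv;u)\in L_\infty(0,T;\cH).
\]
The dissipation, the load and the nonlinear force are given by
\begin{align*}
\cD(v,\psi)&=\nu E(v,\psi)+\gamma(v^3,\psi^3)_{H_\alpha},\\
\la G,\psi\ra&=\la G_f,\psi\ra+\la G_{sh},\psi|_\Om\ra,\\
\la F(u),b\ra&=(\sC\sigma(w),\epsilon_0(\bar b))_\Om+(\sN(u),dK+\nabla w\otimes\nabla d)_\Om .
\end{align*}
The class $\cL_T^0$ of test functions consists of those $\phi\in L_2(0,T;\tV)$ for which $(\phi;\phi|_\Om)$ belongs to $H^1(0,T;[L_2(\cO)]^3\times Y)$ and vanishes at $t=T$.

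\begin{definition}\label{de:sol}{\rm
A {\em weak solution} of \eqref{fluid}--\eqref{data} on $[0,T]$ is a finite energy pair such that $u(0)=u_0$ and, for all $\phi\in\cL_T^0$,
\begin{multline}\label{weak}
\int_0^T\big[-(Jv,(J\phi)_t)_\cK+\cD(v,\phi)+(u,\phi)_W+\la F(u),\phi\ra\big]dt\\
=(P_0,(J\phi)(0))_\cK+\int_0^T\la G,\phi\ra\,dt .
\end{multline}
}\end{definition}

\begin{remark}{\rm
{\bf (1)} This is \cite[Definition~3.1]{CR} in condensed notation; $\la F(u),b\ra$ is called $q(u,b)$ there. Up to the order of the components, $\cH$ is the phase space of \cite{CR}. The condition ``$v_0=u_1$ on $\Om$'' imposed there concerns the normal component, which is the only trace that a solenoidal $L_2$ field has (cf.\ \cite{Ryz23}).

{\bf (2)} Identity \eqref{weak} holds if and only if, for all $\psi\in\tV$ and almost all $t$,
\begin{multline}\label{weak2}
(Jv(t),J\psi)_\cK=(P_0,J\psi)_\cK\\
+\int_0^t\big[\la G,\psi\ra-\cD(v,\psi)-(u,\psi)_W-\la F(u),\psi\ra\big]d\tau .
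\end{multline}
Indeed, \eqref{weak2} is equivalent to \eqref{weak} for the products $\phi=\chi(t)\psi$ with $\chi$ smooth and $\chi(T)=0$. Their span is dense in $\{\phi\in H^1(0,T;\tV):\phi(T)=0\}$. If $\phi\in\cL_T^0$ is extended by zero for $t>T$, then $\phi^h$ lies in this space. As $h\downarrow0$ we have $\phi^h\to\phi$ in $L_2(0,T;\tV)$ and $J\phi^h\to J\phi$ in $H^1(0,T;\cK)$, which gives \eqref{weak} for $\phi$.
}\end{remark}

With $Q(u)=(\sN(u),\epsilon_0(\bu)+\sigma(w))_\Om\ge0$, the energy of the state $U=(v;u_t;u)$ is
\[
\cE(U)=\tfrac12\big[\|v\|_\cO^2+\vr\|\bu_t\|_\Om^2+\|w_t\|_{H_\alpha}^2+\|\Delta w\|_\Om^2+Q(u)\big].
\]
Thus $\cE(U)=\frac12\|U\|_\cH^2+\Pi(u)$, where $\Pi(u)=\frac12[Q(u)-a(\bu,\bu)]$.

\begin{theorem}\label{th:WP}
Let $\vr,\gamma\ge0$, $T>0$, $U_0\in\cH$, and
\[
G_f\in L_2(0,T;V'),\qquad G_{sh}\in L_2\big(0,T;[H^{-1/2}(\Om)]^2\times H^{-1}(\Om)\big).
\]
Then \eqref{fluid}--\eqref{data} has exactly one weak solution on $[0,T]$. Moreover:
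\begin{itemize}
\item[{\rm(i)}] $U\in C([0,T];\cH)$ and $U(0)=U_0$.
\item[{\rm(ii)}] If $U_0^n\to U_0$ strongly (resp.\ weakly) in $\cH$, then the corresponding solutions satisfy $U^n(t)\to U(t)$ strongly (resp.\ weakly) in $\cH$ for every $t\in[0,T]$.
\item[{\rm(iii)}] For every $t\in[0,T]$,
\begin{equation}\label{energy}
\cE(U(t))+\int_0^t\big[\nu E(v,v)+\gamma\|w_t\|_{H_\alpha}^2\big]d\tau=\cE(U_0)+\int_0^t\la G,v\ra\,d\tau .
\end{equation}
\item[{\rm(iv)}] $\bu\in L_2(0,T;[H^{5/4}(\Om)]^2)$, and two solutions with the same load and with $\|U_0\|_\cH,\|U_0^*\|_\cH\le R$ satisfy
\begin{equation}\label{lip}
\max_{[0,T]}\|U-U^*\|_\cH^2+\int_0^T\|v-v^*\|_V^2\,dt\le C(R,T,G)\,\|U_0-U_0^*\|_\cH^2 .
\end{equation}
\end{itemize}
\end{theorem}
Without (iv), this is Theorem~3.3 of \cite{CR}. Note that the assumptions give $G\in L_2(0,T;\cV')$.

\subsection*{Proof of Theorem~\ref{th:WP}}
We first establish two properties of the linear equation
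\begin{equation}\label{lin}
\frac{d}{dt}(Jv,J\psi)_\cK+(u,\psi)_W=\la f,\psi\ra,
\end{equation}
understood in the sense of distributions on $(0,T)$. The first one is the key to the proof.

\begin{proposition}\label{pr:gain}
Let a finite energy pair satisfy \eqref{lin} for all $\psi\in\tV\cap\Vt$, with $f\in L_2(0,T;\Vt')$. Then for $0<t\le T$
\[
\int_0^t|\bu|_{5/4}^2\,d\tau\le C_T\Big[\mathop{\rm ess\,sup}_{[0,t]}\|U\|_\cH^2+\int_0^t\big(\|v\|_V^2+\|f\|_{\Vt'}^2\big)d\tau\Big].
\]
\end{proposition}
\begin{proof}
Define $y(t)$ and $g(t)$ by their action on $z\in H_A^{1/2}$:
\[
\la y,z\ra=(v,N_0(z;0))_\cO+\vr(\bu_t,z)_\Om,\qquad \la g,z\ra=\la f,N_0(z;0)\ra .
\]
By Proposition~\ref{pr:stokes} we have $|y|_0\le C\|U\|_\cH$, and by (a) we have $|g|_{-1/2}\le C\|f\|_{\Vt'}$. Let $y_j$, $g_j$, $c_j$ be the coefficients of $y$, $g$, $\bu$ in the basis $\{e_j\}$. For $\psi=N_0(e_j;0)$, equation \eqref{lin} becomes
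\[
y_j'+\lambda_jc_j=g_j .
\]
Both $y_j$ and $c_j$ belong to $H^1(0,T)$. Multiply by $\lambda_j^{1/4}c_j$ and integrate by parts:
\[
\int_0^t\lambda_j^{5/4}c_j^2\,d\tau=-\Big[y_j\cdot\lambda_j^{1/4}c_j\Big]_0^t+\int_0^t\big(y_j\cdot\lambda_j^{1/4}c_j'+\lambda_j^{-1/4}g_j\cdot\lambda_j^{1/2}c_j\big)d\tau .
\]
Sum over $j\le m$, apply the Cauchy--Schwarz inequality, and let $m\to\infty$:
\[
\int_0^t|\bu|_{5/4}^2\,d\tau\le2\mathop{\rm ess\,sup}_{[0,t]}\big(|y|_0|\bu|_{1/2}\big)+\int_0^t\big(|y|_0|\bu_t|_{1/2}+|g|_{-1/2}|\bu|_1\big)d\tau .
\]
Since $|\bu|_1\le\|U\|_\cH$ and, by \eqref{trace}, $|\bu_t|_{1/2}\le C\|v\|_V$, the estimate follows.
\end{proof}

The second property is the linear energy identity. It is proved by the classical regularization in time (cf.\ \cite[Chapter~3]{LM}).

\begin{proposition}\label{pr:energy}
Let a finite energy pair satisfy \eqref{lin} for all $\psi\in\tV$, with $f\in L_2(0,T;\cV')$. Then, after a change on a null set, $U\in C([0,T];\cH)$ and
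\[
\|U(t)\|_\cH^2=\|U(0)\|_\cH^2+2\int_0^t\la f,v\ra\,d\tau,\qquad t\in[0,T].
\]
\end{proposition}
\begin{proof}
Let $I=[0,2T/3]$ and $0<h,k<T/3$. On $I$ the function $U^h$ is Lipschitz with values in $\cH$, and $(v^h;u^h)$ satisfies \eqref{lin} almost everywhere with right-hand side $f^h$. Since $v^h|_\Om=u^h_t\in W$, we may take $\psi=v^h(t)$. This gives
\begin{equation}\label{en-h}
\frac d{dt}\|U^h\|_\cH^2=2\la f^h,v^h\ra .
\end{equation}
The same computation applies to $U^h-U^k$, so that
\[
\max_I\|U^h-U^k\|_\cH^2\le\frac1{|I|}\int_I\|U^h-U^k\|_\cH^2\,dt+2\int_I\|f^h-f^k\|_{\cV'}\|v^h-v^k\|_\cV\,dt .
\]
Steklov averages converge in $L_2$, so the right-hand side tends to zero as $h,k\to0$. Hence $U^h\to U$ in $C(I;\cH)$, and we can pass to the limit in the integrated form of \eqref{en-h}. On $[T/3,T]$ we do the same with $h,k<0$.
\end{proof}

Next we collect what we need about the nonlinearity.

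\begin{proposition}\label{pr:F}
{\bf (1)} $\Pi$ is a continuous polynomial on $W$ and $\Pi'=F$. If $u_n\rightharpoonup u$ in $W$, then $\la F(u_n),b\ra\to\la F(u),b\ra$ for all $b\in W$. A subset of $\cH$ is bounded if and only if $\cE$ is bounded on it.

{\bf (2)} We have $F(0)=0$. If $\|u\|_W,\|u^*\|_W\le R$, then
\begin{equation}\label{F12}
|\bar F(w)-\bar F(w^*)|_{-1/2}\le C_R\|w-w^*\|_{2,\Om}.
\end{equation}
If also $\bu,\bu^*\in H_A^{5/4}$, then
\begin{equation}\label{F3}
\|F^3(u)-F^3(u^*)\|_{-1,\Om}\le C_R\big[|\bu-\bu^*|_{5/4}+(1+|\bu^*|_{5/4})\|w-w^*\|_{2,\Om}\big].
\end{equation}
\end{proposition}
\begin{proof}
(1) The map $w\mapsto\nabla w$ is compact from $H^2_0(\Om)$ into $L_4$. So $Q$ is a continuous polynomial, and differentiation gives $\frac12Q'(u)b=a(\bu,\bar b)+\la F(u),b\ra$. If $u_n\rightharpoonup u$, then $\sigma(w_n)$ and $\nabla w_n\otimes\nabla d$ converge strongly in $L_2$ and $\sN(u_n)$ converges weakly, which proves the second claim. The third follows from $Q\ge0$ and $a(\bu,\bu)\le2Q(u)+C\|\sigma(w)\|_\Om^2$.

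(2) Since $H^1(\Om)\subset L_r(\Om)$ for all finite $r$, H\"older's inequality gives
\[
\|\sigma(w)-\sigma(w^*)\|_{L_{8/3}}+\|\nabla(\sigma(w)-\sigma(w^*))\|_{L_{4/3}}\le C_R\|w-w^*\|_{2,\Om}.
\]
By \eqref{emb} and duality, $[L_{4/3}(\Om)]^2\subset H_A^{-1/2}$, and \eqref{F12} follows. By \eqref{emb} again,
\[
\|\sN(u)-\sN(u^*)\|_{L_{8/3}}\le C_R\big[|\bu-\bu^*|_{5/4}+\|w-w^*\|_{2,\Om}\big],
\]
and likewise $\|\sN(u^*)\|_{L_{8/3}}\le C_R(1+|\bu^*|_{5/4})$. As $\frac38+\frac18=\frac12$, the left-hand side of \eqref{F3} is at most
\[
C\|\sN(u)-\sN(u^*)\|_{L_{8/3}}\big(1+\|\nabla w\|_{L_8}\big)+C\|\sN(u^*)\|_{L_{8/3}}\|\nabla(w-w^*)\|_{L_8}.
\]
This proves \eqref{F3}.
\end{proof}

The rest of the proof has five steps. The first two are the standard Galerkin construction, which for shells goes back to \cite{Vor}.

\smallskip\noindent
{\em Step 1. Approximate solutions.}
Take any linearly independent sequence $\{\psi_j\}$ with dense span in $\tV$, and let $V_n$ be the span of its first $n$ elements. We look for
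\[
v_n(t)\in V_n,\qquad u_n(t)=u_0+\int_0^tv_n|_\Om\,d\tau
\]
satisfying \eqref{weak2} for all $\psi\in V_n$. This is a Cauchy problem for a second order system of ordinary differential equations for the coordinates of $\int_0^tv_n\,d\tau$. The mass matrix $(J\psi_i,J\psi_j)_\cK$ is positive definite, the nonlinearity is polynomial, and the forcing is in $L_2$. So a local solution exists.

Since $Jv_n(0)$ is the orthogonal projection of $P_0$ onto $JV_n$, we have $\|U_n(0)\|_\cH\le\|U_0\|_\cH$. By \eqref{trace}, $\|\psi\|_\cV^2\le C[\cD(\psi,\psi)+\|J\psi\|_\cK^2]$. Differentiating \eqref{weak2} and then taking $\psi=v_n(t)$, we obtain
\[
\frac d{dt}\cE(U_n)+\cD(v_n,v_n)=\la G,v_n\ra\le\tfrac12\cD(v_n,v_n)+\cE(U_n)+C\|G\|_{\cV'}^2 .
\]
By Gronwall's lemma and Proposition~\ref{pr:F}(1), the solution extends to $[0,T]$, and for $\|U_0\|_\cH\le R$
\begin{equation}\label{apriori}
\max_{[0,T]}\|U_n\|_\cH^2+\int_0^T\|v_n\|_\cV^2\,dt\le C(R,T,G).
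\end{equation}

\smallskip\noindent
{\em Step 2. Existence.}
Along a subsequence, $v_n\rightharpoonup v$ in $L_2(0,T;\cV)$. Put $u(t)=u_0+\int_0^tv|_\Om\,d\tau$. For every $t$ we have $u_n(t)\rightharpoonup u(t)$ in $Z$, and hence in $W$ by \eqref{apriori}. By Proposition~\ref{pr:F}(1) and dominated convergence, we can pass to the limit in the right-hand side of \eqref{weak2} for every $t$ and every $\psi\in\bigcup_mV_m$.

The corresponding elements $J\psi$ are dense in $\cK$ by Proposition~\ref{pr:stokes}. So the bounded sequence $Jv_n(t)$ converges weakly in $\cK$ for every $t$, and its limit is a representative of $Jv$. Thus $(v;u)$ has finite energy and
\begin{equation}\label{pointwise}
U_n(t)\rightharpoonup U(t)\ \mbox{ in }\cH\quad\mbox{for every }t\in[0,T].
\end{equation}
By density, \eqref{weak2} holds for all $\psi\in\tV$ and all $t$. Hence $(v;u)$ is a weak solution.

\smallskip\noindent
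{\em Step 3. Regularity, continuity in time and the energy equality.}
Let $(v;u)$ be {\em any} weak solution. It satisfies \eqref{lin} with
\[
\la f,\psi\ra=\la G,\psi\ra-\cD(v,\psi)-\la F(u),\psi\ra .
\]
For $\psi\in\Vt$ the term $F^3(u)$ is absent. Hence $f\in L_2(0,T;\Vt')$ by \eqref{F12}, and Proposition~\ref{pr:gain} gives $\bu\in L_2(0,T;H_A^{5/4})$. Now \eqref{F12} and \eqref{F3} with $u^*=0$ show that $F(u)\in L_2(0,T;Z')$, so $f\in L_2(0,T;\cV')$ and Proposition~\ref{pr:energy} applies. It follows that $U\in C([0,T];\cH)$, and $U(0)=U_0$ by \eqref{weak2} and the density of $J\tV$. This proves (i). It also follows that
\[
\tfrac12\|U(t)\|_\cH^2+\int_0^t\big[\cD(v,v)+\la F(u),u_t\ra\big]d\tau=\tfrac12\|U_0\|_\cH^2+\int_0^t\la G,v\ra\,d\tau .
\]

Let $t<T$. For small $h>0$ we have $u^h\in C^1([0,t];W)$, so
\[
\Pi(u^h(t))-\Pi(u^h(0))=\int_0^t\la F(u^h),u^h_t\ra\,d\tau .
\]
As $h\to0$, $u^h\to u$ in $C([0,t];W)$, $\bu^h\to\bu$ in $L_2(0,t;H_A^{5/4})$, and $u^h_t\to u_t$ in $L_2(0,t;Z)$. By \eqref{F12} and \eqref{F3}, $F(u^h)\to F(u)$ in $L_2(0,t;Z')$. Therefore $\int_0^t\la F(u),u_t\ra\,d\tau=\Pi(u(t))-\Pi(u_0)$. This proves \eqref{energy} for $t<T$, and for $t=T$ by continuity.

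As in Step 1, \eqref{energy} implies that every weak solution with $\|U_0\|_\cH\le R$ obeys \eqref{apriori}. Proposition~\ref{pr:gain} then gives
\begin{equation}\label{apriori2}
\int_0^T|\bu|_{5/4}^2\,dt\le C(R,T,G).
\end{equation}

\smallskip\noindent
{\em Step 4. Uniqueness and Lipschitz dependence.}
Take two weak solutions as in (iv), and mark their difference by a tilde. In this step the constants depend on $R$, $T$ and $G$. Put
\[
\xi(t)=\max_{[0,t]}\|\tU\|_\cH^2+\int_0^t\|\tilde v\|_V^2\,d\tau .
\]
The difference satisfies \eqref{lin} with $\la f,\psi\ra=-\cD(\tilde v,\psi)-\la F(u)-F(u^*),\psi\ra$. By \eqref{F12}, $\|f\|_{\Vt'}\le C(\|\tilde v\|_V+\|\tU\|_\cH)$. So Proposition~\ref{pr:gain} gives $\int_0^t|\bu-\bu^*|_{5/4}^2\,d\tau\le C\xi(t)$. Together with \eqref{F3} and \eqref{apriori2}, this yields
\[
\int_0^t\|F^3(u)-F^3(u^*)\|_{-1,\Om}^2\,d\tau\le C\xi(t).
\]
By \eqref{F12}, \eqref{trace} and the inequality $\|\tilde w_t\|_{1,\Om}\le C\|\tU\|_\cH$,
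\[
|\la F(u)-F(u^*),\tilde u_t\ra|\le C\big(\|\tilde v\|_V+\|F^3(u)-F^3(u^*)\|_{-1,\Om}\big)\|\tU\|_\cH .
\]
We insert these two bounds in the identity of Proposition~\ref{pr:energy} and use Korn's inequality:
\[
\xi(t)\le C\|\tU(0)\|_\cH^2+C\,\xi(t)^{1/2}\Big(\int_0^t\xi\,d\tau\Big)^{1/2}.
\]
Hence $\xi(t)\le C\|\tU(0)\|_\cH^2+C\int_0^t\xi\,d\tau$, and Gronwall's lemma gives \eqref{lip}. This proves (iv), uniqueness, and the strong part of (ii).

\smallskip\noindent
{\em Step 5. Weak continuity with respect to the data.}
Let $U_0^n\rightharpoonup U_0$ in $\cH$. The solutions $U^n$ obey \eqref{apriori} uniformly in $n$. The initial data enter \eqref{weak2} and the formula $u(t)=u_0+\int_0^tv|_\Om\,d\tau$ linearly, so Step 2 applies to any subsequence of $\{U^n\}$. It produces a further subsequence that converges, in the sense of \eqref{pointwise}, to a weak solution with data $U_0$ which satisfies \eqref{weak2} for every $t$. By uniqueness this limit equals $U(t)$ for every $t$. Hence the whole sequence converges, and Theorem~\ref{th:WP} is proved.\hfill$\square$

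\end{document}
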